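# Norm dense representations of the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a separable unital C\*-algebra such that $A\cong A\otimes\mathcal O_2$, for instance the Cuntz algebra $\mathcal O_2$ itself. We prove that every mapping class group which is not virtually abelian has a homomorphism to the unitary group of $A$ whose image is dense for the operator norm. The same holds for all finitely presented exact acylindrically hyperbolic groups. As a consequence, the spectrum of every such algebra is a closed subset of the unitary dual of the mapping class group, and none of the representations so obtained is induced from a proper subgroup. The main tool is an extension theorem for unitary representations of hyperbolically embedded subgroups.

*Mathematics Subject Classifications:* Primary 57K20; Secondary 20F65, 22D10, 22D25, 46L05.

## 1. Introduction

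Let $M$ be a compact connected oriented surface, let $P$ be a finite set of interior points, and let $\mathcal M(M,P)$ be the *mapping class group*, the boundary being fixed pointwise. For a countable group $G$, we write $\hat G$ for the *unitary dual* with its Fell topology, and $C^*(G)$ for the full C\*-algebra. The unitary group $\mathcal U(A)$ of a unital C\*-algebra $A$ always carries the norm topology.

Paris [Pa], applying a method of Mackey, Burger and de la Harpe [BH], produced irreducible unitary representations of $\mathcal M(M,P)$ by induction from stabilizers of families of disjoint curves. The aim was to find large families in a unitary dual which cannot be classified. Topological quantum field theory gives finite dimensional projective representations, and some of these are irreducible in the strongest sense: their image is dense in the projective unitary group [LW].

We show that density for the norm also occurs in infinite dimension, and that the C\*-algebra generated by the representation can be prescribed in a very large class.

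**Theorem 1.1.** *Let $G$ be a mapping class group which is not virtually abelian, or a finitely presented exact acylindrically hyperbolic group. Let $A$ be a non-zero separable unital C\*-algebra such that $A\cong A\otimes\mathcal O_2$. Then there is a homomorphism $\rho:G\to\mathcal U(A)$ with norm dense image.*

Thus each irreducible representation of $A$ yields one of $G$, and inequivalent representations remain inequivalent. The theorem applies to every non-elementary hyperbolic group, including those with property (T), and to $\mathrm{Out}(F_n)$ for $n\ge2$. We do not claim that $\rho$ is injective (see the remark at the end of Section 6).

The proof replaces induction by extension.

**Theorem 1.2.** *Let $G$ be finitely presented, and let $H$ be an infinite, finitely generated, torsion free, hyperbolically embedded subgroup. There is a finite set $F\subset H\setminus\{1\}$ with the following property. If a unitary representation $\tau$ of $H$ on a separable Hilbert space has a unit vector $v$ such that $\langle\tau(h)v,v\rangle=0$ for all $h\in F$, then a multiple of $\tau$ extends to a unitary representation of $G$.*

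The closest earlier result known to us is due to Chifan, Drimbe and Ioana [CDI]: given an acylindrically hyperbolic group $G$, every separable II$_1$ factor embeds in some II$_1$ factor generated by a representation of $G$. In Theorem 1.1 the algebra itself is prescribed, and the group approximates all of its unitaries in norm. Hull and Osin [HO] proved a density theorem with the infinite symmetric group as target. Theorem 1.2 is an analogue for representations of the Dehn filling theorem of [DGO].

Several ideas are borrowed. We let $G$ act on a space of normal forms, as van der Waerden [vdW] did for free products. The normal forms come from the projections of Bestvina, Bromberg, Fujiwara and Sisto [BBFS]. The patching arguments follow Dadarlat and Guentner [DG], and the Lie algebra computation is familiar from the theory of root graded Lie algebras [BM].

Section 2 contains definitions and examples, and Section 3 the facts we need about projections. The extension theorem is proved in Section 4. In Section 5 we show that the graph underlying the extended representation is exact. Section 6 completes the proof of Theorem 1.1, and Section 7 gives the consequences for the unitary dual.

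## 2. Definitions and examples

The Cuntz algebra $\mathcal O_2$ is the universal C\*-algebra generated by two isometries whose range projections add up to $1$. We call $A$ *$\mathcal O_2$-stable* if $A\cong A\otimes\mathcal O_2$. Tensor products are spatial.

**Theorem 2.1** (Kirchberg, Phillips [KP]). *If $D$ is a simple separable unital nuclear C\*-algebra, then $D\otimes\mathcal O_2\cong\mathcal O_2$.* □

**Proposition 2.2.** *Let $A$ be separable, unital and $\mathcal O_2$-stable. Then $A$ is generated by two unitaries, and $\mathcal U(A)$ is connected.*

**Proof.** Both facts are known. By Theorem 2.1, $A\cong A\otimes M_{2^\infty}$, so $A$ is singly generated [OZ]. It is therefore generated by two self-adjoint elements, hence by two unitaries.

Since $\mathcal O_2$ is isomorphic to its infinite tensor power [Rø], every unitary of $A$ is close to a unitary $u$ which commutes with a unital copy of $\mathcal O_2$. The projections $p\ne0,1$ of $\mathcal O_2$ are all homotopic [Rø]. So the class of $u_p=up+1-p$ in $\pi_0(\mathcal U(A))$ does not depend on $p$. Splitting $p$ in two shows that this class equals its square. It is thus trivial, and $u=u_pu_{1-p}$. □

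Consider a graph of bounded degree and a set $F$ of vertices, with the metric of the ambient graph. An *$(r,\varepsilon)$-partition* of $F$ is a map $y\mapsto\alpha_y$ from $F$ to the probability measures on a discrete set $I$ such that $\|\alpha_y-\alpha_{y'}\|_1\le\varepsilon$ whenever $d(y,y')\le r$. Its *width* is
$$\sup_{i\in I}\#\{y\ ;\ \alpha_y(i)>0\}.$$
A family of sets of vertices is *exact* if, for all $r,\varepsilon>0$, its members have $(r,\varepsilon)$-partitions of uniformly bounded width.

Cutting each set $\{y\ ;\ \alpha_y(i)>0\}$ into its $r$-connected components makes the diameters of these sets bounded as well. So, for a single set, exactness is Yu's property A (see [DG], [BO, Chapter 5]). A finitely generated group is *exact* if its Cayley graph is.

We refer to [DGO] and [Os] for hyperbolically embedded families of subgroups. A group is *acylindrically hyperbolic* if it has a proper infinite hyperbolically embedded subgroup. In the proofs of Theorems 1.1 and 1.2, these notions enter only through Propositions 3.1 and 3.2.

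**Example 1.** For every separable unital C\*-algebra $B$, the algebra $B\otimes\mathcal O_2$ is $\mathcal O_2$-stable. It need not be simple, nuclear or exact.

**Example 2.** Suppose that $\mathcal M(M,P)$ is not virtually abelian. Capping each boundary component with a punctured disk maps it onto a finite index subgroup of an infinite mapping class group of a surface without boundary. This subgroup is finitely presented, acylindrically hyperbolic [Os], and exact [Ham], [Ki]. So the first case of Theorem 1.1 follows from the second.

**Example 3.** Non-elementary hyperbolic groups and the groups $\mathrm{Out}(F_n)$, $n\ge2$, are finitely presented, acylindrically hyperbolic [Os], and exact [BO], [BGH].

**Example 4.** The conclusion of Theorem 1.1 fails for $\mathrm{SL}(3,\mathbf Z)$. A homomorphism of this group with infinite image is injective, and every conjugation invariant norm on the group is discrete or precompact [PSS].

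An acylindrically hyperbolic group has a maximal finite normal subgroup [DGO, Theorem 2.24], and the hypotheses of Theorem 1.1 pass to the quotient. In proving the theorem, we may therefore assume that this subgroup is trivial.

## 3. Cosets and projections

**Proposition 3.1** (from [DGO], [AMS]). *Let $G$ be a finitely generated acylindrically hyperbolic group without non-trivial finite normal subgroups. There is a hyperbolically embedded family $\{H_0,\dots,H_k\}$ such that $H_0$ is free of rank $7$, the subgroups $H_1,\dots,H_k$ are infinite cyclic, and the latter generate $G$ as a normal subgroup.*

**Proof.** By [DGO, Theorems 2.24 and 6.11], there is a proper hyperbolically embedded free subgroup $H_0$ of rank $7$, and the action on its relative Cayley graph has loxodromic WPD elements. Such an element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. Since $G$ has no non-trivial finite normal subgroup, the loxodromic WPD elements with $E(g)=\langle g\rangle$ generate $G$ [AMS, Section 5].

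Take finitely many of them which generate. If two have conjugate non-trivial powers, they generate conjugate subgroups, and we discard one. The maximal virtually cyclic subgroups of the remaining elements can be added to $H_0$ to form a hyperbolically embedded family [AMS, Section 3]. □

Until the end of Section 5, $\{H_0,\dots,H_k\}$ is any hyperbolically embedded family of infinite, finitely generated, torsion free subgroups of $G$. Fix a word length $|\cdot|$ on each $H_i$, with balls $B_i(r)$. Let $\mathcal Y$ be the set of left cosets of the $H_i$. We say that $gH_i$ has *type* $i$. The stabilizer $\mathrm{Stab}(Y)$ of a coset acts simply transitively on $Y$.

**Proposition 3.2** (from [Bal], [BBFS]). *There are a constant $\theta$ and points $p_Y(Z)\in Y$, defined for distinct $Y,Z\in\mathcal Y$, such that $p_{gY}(gZ)=g\,p_Y(Z)$ and the numbers $d_Y(V,W)=|p_Y(V)^{-1}p_Y(W)|$ satisfy:*

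*(P1) if $d_Y(V,Z)>\theta$, then $p_Z(V)=p_Z(Y)$;*

*(P2) given $V$ and $W$, only finitely many $Y$ satisfy $d_Y(V,W)>\theta$.*

**Proof.** By [Bal, Section 3], nearest point projections in the relative Cayley graph satisfy the Bestvina–Bromberg–Fujiwara axioms, for invariant metrics on the cosets which have finite balls. By [BBFS, Theorem 4.1 and Lemma 4.13], the projections can be modified equivariantly so that (P1) holds as an equality of non-empty bounded sets. These sets are finite.

As the $H_i$ are torsion free, $G$ acts freely on the pairs formed by a coset and a non-empty finite subset of it. So we can choose a point in each such subset equivariantly. Passing to the word metrics only changes $\theta$. □

Call $\mathcal O=G\times\{0,\dots,k\}$ the set of *base points*, and identify $x\in G$ with $(x,0)$. For $o=(x,i)$, put
$$p_{xH_i}(o)=x,\qquad p_Y(o)=p_Y(xH_i)\quad\text{if }Y\ne xH_i .$$
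It follows directly that (P1) and (P2) still hold when $V$ or $W$ is a base point. The *syllable* of $(V,W)$ at a coset $Y$ of type $i$ is
$$\sigma_Y(V,W)=p_Y(V)^{-1}p_Y(W)\in H_i .$$
It has length $d_Y(V,W)$. Moreover, $\sigma_{gY}(gV,gW)=\sigma_Y(V,W)$ and $\sigma_Y(V,W)\sigma_Y(W,W')=\sigma_Y(V,W')$.

The next two lemmas adapt [BBFS, Section 2] to base points.

**Lemma 3.3.** *Let $o,o'\in\mathcal O$, let $d_Y(o,o')>2\theta$, and let $Z\neq Y$. Then*
$$\text{(a)}\ \ p_Z(o')=p_Z(Y)\qquad\text{or}\qquad\text{(b)}\ \ p_Z(o)=p_Z(Y).$$
*In other words, one factor of $\sigma_Z(o,o')=\sigma_Z(o,Y)\sigma_Z(Y,o')$ is trivial. If $d_Z(o,o')>\theta$, then only one case occurs, (a) implies $p_Y(Z)=p_Y(o)$, and (b) implies $p_Y(Z)=p_Y(o')$.*

**Proof.** One of $d_Y(o',Z)$ and $d_Y(o,Z)$ exceeds $\theta$, and (P1) gives (a) or (b). For the last assertion, apply (P1) with $Y$ and $Z$ exchanged. □

For $K\ge2\theta$, let $\mathcal Y_K(o,o')$ be the finite set of cosets $Y$ with $d_Y(o,o')>K$. For distinct $Y,Z$ in this set, write $Z<Y$ in case (a).

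**Lemma 3.4.** *The relation $<$ is a total order, and*
$$Z<Y\iff d_Z(o,Y)>\theta\iff d_Y(Z,o')>\theta .$$
*An element $Y$ of $\mathcal Y_K(o,o')$ is the first one if and only if $d_Z(o,Y)\le K$ for all $Z\in\mathcal Y\setminus\{Y\}$.*

**Proof.** Everything except transitivity is immediate from Lemma 3.3. If $Z<Y<W$, then $d_Y(Z,W)=d_Y(o,W)>\theta$. Hence $p_Z(W)=p_Z(Y)$, and $d_Z(o,W)>\theta$. □

## 4. Constructing representations

From now on $G$ is finitely presented. Let $S$ be a finite symmetric generating set containing the chosen generators of the $H_i$. Take a finite presentation whose relators are words in $S$ of length at most $L$, the words $ss^{-1}$ included.

By (P2), there is an integer $c\ge\max(\theta,1)$ such that $d_Y(o,o')\le c$ for all $Y$ and all $o,o'\in B_S(L)\times\{0,\dots,k\}$. Here $B_S(L)$ is the ball in $G$. Two base points are *close* if $d_Y(o,o')\le c$ for all $Y$. For close base points,
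$$\sigma_Y(o',o)\ne1\quad\Longrightarrow\quad d_Z(o,Y)\le2c\ \text{ for all }Z\ne Y. \tag{1}$$
Indeed, otherwise $d_Z(o,Y)$ and $d_Z(o',Y)$ both exceed $\theta$, and $p_Y(o)=p_Y(Z)=p_Y(o')$.

Choose sets $T_i$ with $B_i(8c)\subset T_i\subset H_i$, and write $T_Y=T_i$ when $Y$ has type $i$. Put
$$X_o=\{y\in G\ ;\ \sigma_Y(o,y)\in T_Y\text{ for all }Y\},\qquad X=X_1,$$
$$\Omega_i=\{z\in G\ ;\ p_{H_i}(z)=1\text{ and }\sigma_Z(H_i,z)\in T_Z\text{ for all }Z\ne H_i\}.$$
Multiplication is a bijection $T_i\times\Omega_i\to X_{(1,i)}$. This set contains $1$, so $\Omega_i\neq\emptyset$. In particular, $X=T_0\times\Omega_0$.

The *tail* of $y\in G$ at $Y$ is $z_Y(y)=p_Y(y)^{-1}y$. It satisfies $z_{gY}(gy)=z_Y(y)$.

Let $\mathcal K$ be a Hilbert space. A unitary representation $\tau$ of $H_i$ on $\ell^2(T_i)\otimes\mathcal K$ is *admissible* if
$$\tau(h)(\delta_1\otimes\xi)=\delta_h\otimes\xi\qquad\text{for }|h|\le8c,\ \xi\in\mathcal K.$$
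Then $\tau(h)(\delta_e\otimes\xi)=\delta_{he}\otimes\xi$ whenever $|h|+|e|\le8c$. We write $\tau(h)_{e',e}$ for the matrix entries, which are operators on $\mathcal K$.

**Theorem 4.1.** *For each $i$ and each $z\in\Omega_i$, let $\tau_{i,z}$ be an admissible representation of $H_i$. There is a unitary representation $\pi$ of $G$ on $\ell^2(X)\otimes\mathcal K$ whose restriction to $H_i$ is equivalent to $\bigoplus_{z\in\Omega_i}\tau_{i,z}$. For $i=0$, the equivalence is given by $X=T_0\times\Omega_0$.*

**Proof.** We first define changes of base point. Let $o,o'$ be close and let $y\in X_o$. A coset $Y$ is *active* if
$$\sigma_Y(o',o)\ne1\quad\text{and}\quad d_Y(o,y)>7c.$$
By (1) and Lemma 3.4, an active coset is the first element of $\mathcal Y_{3c}(o_0,y)$ for every $o_0$ close to $o$. In particular, there is at most one.

If there is none, put $U_{o',o}(\delta_y\otimes\xi)=\delta_y\otimes\xi$. If $Y$ is active, of type $i$, and $z=z_Y(y)$, then $z\in\Omega_i$ by Lemma 3.3, and we put
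$$U_{o',o}(\delta_y\otimes\xi)=\sum_{e'\in T_i}\delta_{p_Y(o')e'z}\otimes\tau_{i,z}(\sigma_Y(o',o))_{e',\,\sigma_Y(o,y)}\,\xi . \tag{2}$$

We claim that $U_{o',o}$ is a unitary from $\ell^2(X_o)\otimes\mathcal K$ onto $\ell^2(X_{o'})\otimes\mathcal K$, and that
$$U_{o'',o'}U_{o',o}=U_{o'',o} \tag{3}$$
for pairwise close $o,o',o''$.

Let $\Sigma$ be a set of pairwise close base points, and fix $o_0\in\Sigma$. We partition $G$ as follows. If $\mathcal Y_{3c}(o_0,y)$ is empty, the class of $y$ is $\{y\}$. Such a point lies in $X_o$ for every $o\in\Sigma$, and has no active coset. Otherwise let $Y$ be the first element, of type $i$, and let the class of $y$ be
$$C=\{hy\ ;\ h\in\mathrm{Stab}(Y),\ d_Y(o_0,hy)>3c\}.$$
By Lemma 3.4, all elements of $C$ have the same first coset, so this is a partition. They also have the same tail $z$ at $Y$.

Let $o\in\Sigma$ and $y\in C$. We have $d_Y(o,y)>2c$, and $d_Z(o,Y)\le4c$ for $Z\ne Y$. By Lemma 3.3,
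$$y\in X_o\iff \sigma_Y(o,y)\in T_i\ \text{ and }\ z\in\Omega_i .$$
If $z\notin\Omega_i$, the class meets none of the sets $X_o$, $o\in\Sigma$. Suppose that $z\in\Omega_i$, and put $t_o=\sigma_Y(o,o_0)$. Then $y\mapsto\sigma_Y(o,y)$ is a bijection from $C\cap X_o$ onto $T_i\setminus t_oB_i(3c)$. By admissibility, $\tau_{i,z}(t_o)$ maps $\ell^2(B_i(3c))\otimes\mathcal K$ onto $\ell^2(t_oB_i(3c))\otimes\mathcal K$. Passing to orthogonal complements, we see that
$$J_o(\delta_y\otimes\xi)=\tau_{i,z}(t_o)^{-1}(\delta_{\sigma_Y(o,y)}\otimes\xi)$$
defines a unitary from $\ell^2(C\cap X_o)\otimes\mathcal K$ onto $\ell^2(T_i\setminus B_i(3c))\otimes\mathcal K$. The target does not depend on $o$.

Since $t_{o'}t_o^{-1}=\sigma_Y(o',o)$, the operator $J_{o'}^{-1}J_o$ is given by the right hand side of (2). If $Y$ is not active, no coset is, and this expression equals $\delta_y\otimes\xi$ by admissibility. So $U_{o',o}=J_{o'}^{-1}J_o$ on the class $C$. This proves the claim.

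Let $\lambda$ denote left translation on $\ell^2(G)\otimes\mathcal K$. The definition gives $\lambda(g)U_{o',o}=U_{go',go}\lambda(g)$. For $s\in S$, put
$$\pi(s)=U_{1,s}\,\lambda(s). \tag{4}$$
If $s_1\cdots s_l$ is a relator, its prefixes are pairwise close, and (3) gives
$$\pi(s_1)\cdots\pi(s_l)=U_{1,s_1}U_{s_1,s_1s_2}\cdots U_{s_1\cdots s_{l-1},1}=1 .$$
So $\pi$ is a representation of $G$.

Finally, let $o=(1,i)$ and let $s$ be a generator of $H_i$. By (3),
$$U_{o,1}\pi(s)U_{1,o}=U_{o,so}\lambda(s).$$
The only non-trivial syllable of $(o,so)$ is $s$, at the coset $H_i$. By (2) in the active case, and by admissibility otherwise, this operator sends $\delta_{ez}\otimes\xi$ to $\sum_{e'}\delta_{e'z}\otimes\tau_{i,z}(s)_{e',e}\,\xi$ for $e\in T_i$ and $z\in\Omega_i$. □

**Proof of Theorem 1.2.** Take $H_0=H$, $k=0$, $\mathcal K=\mathbf C$ and $F=B_0(16c)\setminus\{1\}$. The vectors $\tau(h)v$, $|h|\le8c$, are orthonormal. Complete them to an orthonormal basis indexed by a subset $T_0$ of $H$. Then $\tau$ is admissible, and Theorem 4.1 applies with $\tau_{0,z}=\tau$. □

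**Lemma 4.2.** *Suppose that $H_i$ is infinite cyclic, with its standard word length. There is $\varepsilon>0$ such that every closed $\varepsilon$-dense subset $\Xi$ of the unit circle is the spectrum of the generator in an admissible representation with $\mathcal K=\mathbf C$, for a suitable $T_i$. If $\Xi$ is finite, so is $T_i$.*

**Proof.** Consider the map $\zeta\mapsto(\zeta,\zeta^2,\dots,\zeta^{16c})$. A non-zero real trigonometric polynomial of mean zero takes both signs. So $0$ is interior to the convex hull of the image of the circle, and the same holds for the image of $\Xi$ when $\varepsilon$ is small.

Hence a probability measure with support $\Xi$, taken with a small weight, can be completed to a probability measure $\mu$ with support $\Xi$ whose moments of orders $1,\dots,16c$ vanish. Let the generator act on $L^2(\mu)$ by multiplication by $\zeta$, and choose a basis as in the previous proof, with $v=1$. □

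## 5. The graph

In this section $G$ is exact and the sets $T_i$ are finite, say $T_i\subset B_i(R)$. Define a graph $\Delta$ with vertex set $G$ and two kinds of edges:

- a *translation* joins $y$ to $sy$, for $s\in S$;
- a *rotation at $Y$* joins $y$ to $hy$, for $h\in\mathrm{Stab}(Y)$, provided that $d_Z(1,Y)\le2c$ for all $Z\neq Y$, and that $d_Y(1,y)$ and $d_Y(1,hy)$ both lie in $(6c,R+c]$.

Write $Y(y)$ for the first element of $\mathcal Y_{3c}(1,y)$, and put $\ell(y)=d_{Y(y)}(1,y)$. If this set is empty, $Y(y)$ is undefined and $\ell(y)=0$. A rotation from $y$ takes place at $Y(y)$, so $\Delta$ has bounded degree. We give $X$ the metric of $\Delta$.

By admissibility, the non-zero terms of (2) have $|e'|>6c$. Together with (1), this shows that each non-zero matrix entry of $\pi(s)$ corresponds to a translation followed by at most one rotation. So $\pi(s)$ has propagation at most $2$.

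Our goal is to prove that $X$ is exact.

**Lemma 5.1.** *Let $\mathcal F$ be a family of sets of vertices in a graph of bounded degree. Suppose that, for all $r,\varepsilon$, each $F\in\mathcal F$ can be written $F'\cup F''$ in such a way that:*

*(a) the sets $F'$ lie in uniformly bounded neighborhoods of members of an exact family;*

*(b) the sets $F''$ have $(r,\varepsilon)$-partitions of uniformly bounded width.*

*Then $\mathcal F$ is exact. In particular, the unions of a member of one exact family with a member of another form an exact family.*

**Proof.** Composing with a nearest point map, we obtain an $(r,\varepsilon)$-partition $\alpha$ of the $(r+r/\varepsilon)$-neighborhood of $F'$, of uniformly bounded width. Let $\beta$ be the partition of $F''$, and let $\chi(y)=\max(0,1-\varepsilon\, d(y,F')/r)$. Then $\chi(y)\alpha_y\oplus(1-\chi(y))\beta_y$ is an $(r,4\varepsilon)$-partition of $F$. □

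**Lemma 5.2.** *The graph with vertex set $\mathcal Y$, in which $Y$ is joined to $sY$ for $s\in S$, is exact.*

**Proof.** Let $\alpha$ be a partition of $G$ of finite width with $\|\alpha_{su}-\alpha_u\|_1\le\varepsilon$ for $s\in S$. Put $P_m(Y)=\{p_Y(x)\ ;\ x\in B_S(m)\}$. Then
$$P_{m-1}(Y)\subset s^{-1}P_m(sY)\subset P_{m+1}(Y).$$
Define
$$\beta_Y=\frac1N\sum_{m=1}^N\frac1{|P_m(Y)|}\sum_{u\in P_m(Y)}\alpha_u .$$
Each $u$ lies in $k+1$ cosets, so $\beta$ has finite width.

Let $b=\max_i|B_i(\theta)|$. By (P2), $|P_{N+1}(Y)|\le b$ for all but finitely many $Y$. For these $Y$, we have $P_{m-1}(Y)=P_{m+1}(Y)$ for all but at most $2b$ values of $m\le N$. Hence $\|\beta_{sY}-\beta_Y\|_1\le\varepsilon+4b/N$. As $\varepsilon$ and $N$ are arbitrary, Lemma 5.1 applies, with $F'$ a finite neighborhood of the exceptional cosets. □

**Lemma 5.3.** *For each $r$ there are finite sets $D\subset G$ and $\Phi\subset\mathcal Y$ with the following property. Suppose that $Y(y)$ is undefined or outside $\Phi$, and that $d(y,y')\le r$. Then $y'=ghy$, where $g\in D$ and either $h=1$, or*
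$$h\in\mathrm{Stab}(Y(y)),\qquad \ell(y)>5c,\qquad d_{Y(y)}(1,hy)>5c.$$
*Moreover, $\Phi$ contains every $Z$ such that $d_Z(1,g)>c$ for some $g\in D\cup D^{-1}$.*

**Proof.** By (P2), the last condition can always be met by enlarging $\Phi$. We argue by induction on $r$, the case $r=0$ being trivial. Let $y'=ghy$ be as in the statement, and let $y''$ be adjacent to $y'$. For a translation, replace $g$ by $sg$. Suppose that the edge is a rotation at $Z$.

Assume first that $Y=Y(y)$ is defined. Since $Y\notin\Phi$,
$$|d_{gY}(1,gx)-d_Y(1,x)|\le c\qquad\text{for all }x\in G. \tag{5}$$
If $Z=gY$, then $y''=gh'hy$ with $h'\in\mathrm{Stab}(Y)$. By (5), both $d_Y(1,hy)$ and $d_Y(1,h'hy)$ exceed $5c$, so $y''$ has the required form.

If $Z\ne gY$, apply Lemma 3.3 to $(1,y')$ and the coset $gY$. This is allowed because $d_{gY}(1,y')>2c$ by (5). Case (b) would give $d_{gY}(1,Z)>2c$, which the definition of a rotation forbids. So $d_Z(1,gY)=d_Z(1,y')>6c$. As $d_Z(g,gY)\le3c$, we get $d_Z(1,g)>3c$, and $Z\in\Phi$.

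If $Y(y)$ is undefined, then $d_Z(g,y')\le3c$, and again $Z\in\Phi$.

Rotations at cosets of $\Phi$ are left multiplications by elements of a finite set. So in the last two cases it suffices to enlarge $D$. □

**Proposition 5.4.** *The set $X$ is exact.*

**Proof.** For $y\in G$, consider the ordered list
$$\Lambda(y)=y^{-1}\mathcal Y_{3c}(1,y)=\mathcal Y_{3c}(y^{-1},1).$$
By Lemma 3.4, the order of two terms does not depend on $y$. We need two facts.

(i) The lists $\Lambda(y)$ and $\Lambda(sy)$ differ at most by deleting, adding or replacing the first term. Indeed, $y^{-1}$ and $y^{-1}s^{-1}$ are close, so by (1) they have the same projection to every term which is not first in its list.

(ii) Let $Y=Y(y)$ and $h\in\mathrm{Stab}(Y)$. If $d_Y(1,hy)>3c$, then $\Lambda(hy)=\Lambda(y)$. If $d_Y(1,hy)=3c$, then $\Lambda(hy)$ is $\Lambda(y)$ without its first term, and $hy\in X$ whenever $y\in X$. This follows from Lemma 3.3.

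Append new symbols $*_1,*_2,\dots$ to every list, and let $\Lambda_N(y)$ be the set of its first $N$ terms. By (i) and (ii), the sets $\Lambda_N$ of adjacent vertices have a symmetric difference of size at most $2$. Put
$$F_{N,\omega}=\{y\in X\ ;\ \omega\in\Lambda_N(y)\}.$$
It suffices to show that, for each $N$, the family $(F_{N,\omega})_\omega$ is exact. Indeed, if the $\alpha^\omega$ are $(r,\varepsilon)$-partitions of these sets of uniformly bounded width, then $\frac1N\bigoplus_{\omega\in\Lambda_N(y)}\alpha^\omega_y$ is an $(r,\varepsilon+2r/N)$-partition of $X$ of finite width.

Let $\omega(y)=y^{-1}Y(y)$. The map $y\mapsto(Y(y),\omega(y))$ is uniformly finite-to-one on the part of $X$ where it is defined, because
$$y=p_Y(1)\,\sigma_Y(1,y)\,p_{\omega(y)}(1)^{-1}\qquad\text{for }Y=Y(y). \tag{6}$$

We now argue by induction on $N$. The sets are empty for $N=0$. Split $F_{N,\omega}$ into the part $F^0$ where $\ell(y)\le5c$ and the part $F^1$ where $\ell(y)>5c$. We check the hypotheses of Lemma 5.1 for each of the two resulting families. Fix $r,\varepsilon$, and take $D,\Phi$ from Lemma 5.3. Let $F'$ consist of the points with $Y(y)\in\Phi$, and $F''$ of the others.

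By (6), only boundedly many points of $F'$ satisfy $\omega(y)=\omega$. For any other point of $F'$, shorten the first syllable as in (ii). This is a left multiplication by an element of a fixed finite set, and it leads into $F_{N-1,\omega}$. So condition (a) holds by induction.

Let $y,y'\in F''$ be at distance at most $r$, and write $y'=ghy$ as in Lemma 5.3. In the case of $F^0$ we have $h=1$. So (b) follows from the exactness of $G$.

In the case of $F^1$, put $Y=Y(y)$ and $Y'=Y(y')$. By (5), $gY\in\mathcal Y_{3c}(1,y')$. If $Y'<gY$, then $d_{Y'}(1,gY)=\ell(y')>5c$. This gives $d_{Y'}(1,g)>2c$, contradicting $Y'\notin\Phi$. Hence $Y'=gY$ and $\omega(y')=\omega(y)$. Condition (b) is then satisfied by $y\mapsto\beta_{Y(y)}\otimes\delta_{\omega(y)}$, for a suitable partition $\beta$ given by Lemma 5.2. Its width is bounded by (6). □

## 6. The structure of the image

Let $\mathcal R$ be the uniform Roe algebra of $X$, that is, the norm closure of the bounded operators of finite propagation on $\ell^2(X)$. Exactness of $X$ implies that $\mathcal R$ is nuclear [BO, Chapter 5]. We need the following variant of the usual proof.

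**Lemma 6.1.** *There is a countable set $\mathcal P$ of projections in $\ell^\infty(X)$ such that every C\*-algebra $\mathcal D$ with $\mathcal P\subset\mathcal D\subset\mathcal R$ is nuclear.*

**Proof.** For each $m$, Proposition 5.4 gives an $(m,1/m)$-partition whose coordinate functions $\varphi_j$ have supports $V_j$ of uniformly bounded diameter. After adding up functions with the same support, we may assume that the $V_j$ are distinct. The unital completely positive maps
$$\Theta_m(x)=\sum_j\varphi_j^{1/2}x\,\varphi_j^{1/2}$$
are Schur multipliers whose kernels tend to $1$ uniformly at bounded distance from the diagonal. So $\Theta_m(x)\to x$ for all $x\in\mathcal R$.

Fix $m$. Since the degree is bounded, the indices split into finitely many classes $I_a$, in each of which the $V_j$ are disjoint. Put
$$g_a=\sum_{j\in I_a}\varphi_j^{1/2},\qquad E_a(x)=\sum_{j\in I_a}1_{V_j}x1_{V_j}.$$
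Then $\Theta_m(x)=\sum_ag_aE_a(x)g_a$. For each integer $r$, split $I_a$ into finitely many subclasses in which the $V_j$ are more than $r$ apart. Let $q_1,\dots,q_l$ be the indicator functions of the corresponding unions. As $r\to\infty$, the sum $\sum_\nu q_\nu xq_\nu$ tends to $E_a(x)$ for every $x\in\mathcal R$.

Let $\mathcal P$ contain $1$, all these projections, and enough projections to approximate the $g_a$ by linear combinations, for all $m$. Then $g_a\in\mathcal D$ and $E_a(\mathcal D)\subset\mathcal D$. The C\*-algebra $E_a(\mathcal D)=\mathcal D\cap\prod_{j\in I_a}B(\ell^2(V_j))$ is subhomogeneous, hence nuclear. So $\Theta_m:\mathcal D\to\mathcal D$ factors through a nuclear algebra by completely positive contractions. Therefore $\mathcal D$ is nuclear. □

Now let $G$ be finitely presented, exact and acylindrically hyperbolic, without non-trivial finite normal subgroups. Take the family of Proposition 3.1. Let $A$ be as in Theorem 1.1, represented faithfully and unitally on $\mathcal K$, and generated by unitaries $b_1,b_2$. We choose the data of Theorem 4.1.

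*The cyclic subgroups.* For $i\ge1$, apply Lemma 4.2 to a finite set $\Xi$ of multiplicatively independent numbers. Tensor the resulting representation with the identity of $\mathcal K$, and use it for all $z\in\Omega_i$.

*The free subgroup.* Let $a_1,\dots,a_7$ be the basis of $H_0$ defining its word length. Put
$$x_0=a_3^{20c},\qquad x_1=x_0a_1,\qquad x_2=x_0a_2.$$
Choose a finite quotient $Q$ of $H_0$ which is generated by the images of $a_1,a_2$ and in which $B_0(200c)$ embeds. To obtain one, take a retraction onto $\langle a_1,a_2\rangle$ which is injective on this ball, and use residual finiteness. Let $T_0\supset B_0(200c)$ be a set of representatives. We identify it with $Q$ and put $n=|Q|$.

Let $f\in\ell^\infty(\Omega_0)$ be a unitary, to be specified below. Define
$$\tau_{0,z}(a_j)=\lambda_Q(a_j)\,\gamma_j,$$
where $\lambda_Q$ is the regular representation and:

- $\gamma_1=\gamma_2=1$;
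- $\gamma_3$ acts on $\ell^2(\{x_0,x_1,x_2\})\otimes\mathcal K$ by a scalar unitary $3\times3$ matrix without zero entries;
- $\gamma_4,\gamma_5,\gamma_6,\gamma_7$ act on $\delta_{x_0}\otimes\mathcal K$ by a scalar of modulus one and infinite order, by $f(z)$, by $b_1$ and by $b_2$, respectively.

Each $\gamma_j$ is the identity on the orthogonal complement of the indicated subspace. These representations are admissible, since the points $x_0,x_1,x_2$ are far from $B_0(8c)$.

No non-trivial word of length at most $c$ sends a point of $\{x_0,x_1,x_2\}$ into this set. So, when a reduced word $t$ with $|t|\le c$ is applied to a basis vector, the vector meets at most one factor $\gamma_j^{\pm1}$, or one product $\gamma_j\gamma_l^{-1}$ with $j\ne l$. Only $\gamma_3$ is not diagonal. Hence every entry of $\tau_{0,z}(t)$ has the form
$$\kappa\, f(z)^\nu\,u,\qquad\kappa\in\mathbf C,\quad \nu\in\{0,\pm1\},\quad u\in\mathcal U(A), \tag{7}$$
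with $\kappa,\nu,u$ independent of $z$.

*The function $f$.* By (2) and (4), each $\pi(s)$ is a finite sum
$$\pi(s)=\sum_\alpha w_\alpha\beta_\alpha ,$$
where $w_\alpha$ is a partial bijection of $X$, viewed as a partial isometry, and $\beta_\alpha$ is an $A$-valued function on its domain. One term is the map $y\mapsto sy$, with $\beta_\alpha=1$, on the set where $sy$ has no active coset.

The other terms are indexed by $\alpha=(s,i,t,e,e')$, with $e,e'\in T_i$ and $|e'|>6c$. The domain consists of those $y$ for which $sy$ has an active coset $Y$ of type $i$ with $\sigma_Y(1,s)=t$ and $\sigma_Y(s,sy)=e$. On this domain,
$$z_\alpha(y)=z_Y(sy),\qquad w_\alpha(y)=p_Y(1)\,e'\,z_\alpha(y),\qquad\beta_\alpha(y)=\tau_{i,z_\alpha(y)}(t)_{e',e}.$$
The map $w_\alpha$ is injective, because $Y$ and $z_\alpha(y)$ are the first coset and the tail of $w_\alpha(y)$. For a given $s$, the graphs of the $w_\alpha$ are disjoint. The maps $w_\alpha$ and $z_\alpha$ do not depend on $f$.

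An *$r$-coloring* is a finite partition of unity by projections $q_a\in\ell^\infty(X)$ such that distinct points in the support of any one $q_a$ are more than $r$ apart. Choose a separable unital C\*-algebra $\mathcal C\subset\ell^\infty(X)$, generated by projections, such that:

- $\mathcal C$ contains $\mathcal P$ and an $r$-coloring for each integer $r$;
- $\mathcal C$ is stable under $q\mapsto q\circ\psi$, extended by zero, whenever $\psi$ is one of the maps $w_\alpha^{\pm1}$, one of the maps $z_\alpha$ of type $0$, or a map $ez\mapsto e'z$ with $e,e'\in T_0$.

Then $\mathcal C=\ell^\infty(T_0)\otimes\mathcal C_0$ for a subalgebra $\mathcal C_0$ of $\ell^\infty(\Omega_0)$. If $q_1,q_2,\dots$ are projections generating $\mathcal C_0$, the unitary $f=\exp(i\sum_j3^{-j}q_j)$ generates $\mathcal C_0$. This completes the definition of $\pi$.

Let $\mathcal A$ be the C\*-algebra generated by $\pi(G)$. Let $\mathcal D$ be the C\*-algebra generated by $\mathcal C$ and by those $w_\alpha$ for which $\beta_\alpha\neq0$. It is separable and unital, and it is nuclear by Lemma 6.1. By (7), $\beta_\alpha\in\mathcal C\otimes A$, so $\mathcal A\subset\mathcal D\otimes A$.

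**Proposition 6.2.** *We have $\mathcal A=\mathcal D\otimes A$, and the norm closure of $\pi(G)$ contains the identity component of $\mathcal U(\mathcal A)$.*

**Proof.** Let $\mathfrak g$ be the set of skew-adjoint $x\in\mathcal A$ such that $e^{tx}$ lies in the closure of $\pi(G)$ for all real $t$. By the Trotter product and commutator formulas, $\mathfrak g$ is a closed real Lie algebra. So $\mathfrak L=\mathfrak g+i\mathfrak g$ is a closed self-adjoint Lie algebra, invariant under conjugation by $\pi(G)$. The second assertion will follow once we know that $\mathfrak L=\mathcal A$.

*Step 1: $\mathfrak L$ contains $M_n=B(\ell^2(T_0))\otimes1$.* Let $e_{p,q}$ be the matrix units. Since $a_1,a_2$ generate $Q$, the group $\pi(H_0)$ contains $\lambda_Q(Q)$. It therefore contains all the $\gamma_j$, regarded as operators on $\ell^2(T_0\times\Omega_0)\otimes\mathcal K$.

The powers of $\gamma_4$ give $e_{x_0,x_0}\in\mathfrak L$, and conjugation by $Q$ gives all the $e_{p,p}$. Consequently, for $x\in\mathfrak L$ and $p\ne q$, the weight component $e_{p,p}xe_{q,q}$ lies in $\mathfrak L$. Taking $x=\gamma_3e_{x_0,x_0}\gamma_3^{-1}$, we obtain $e_{x_0,x_1}$ and $e_{x_0,x_2}$. Conjugation by $Q$ gives all $e_{p,pa_1}$ and $e_{p,pa_2}$. Adjoints and brackets give the remaining matrix units.

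*Step 2: a subalgebra of $\mathfrak L$.* Write $\mathcal A=M_n\otimes\mathcal A'$, and put
$$\mathcal B=\{b\in\mathcal A'\ ;\ e_{p,q}\otimes b\in\mathfrak L\text{ for all }p\ne q\}.$$
By Step 1, $\mathfrak L$ is invariant under permutation matrices, so one pair $p\ne q$ suffices in this definition. The identity
$$[e_{p,q}\otimes b,\ e_{q,r}\otimes b']=e_{p,r}\otimes bb'\qquad(p,q,r\text{ distinct})$$
shows that $\mathcal B$ is a unital C\*-algebra. Conjugating $e_{x_0,x_1}$ by $\gamma_5,\gamma_6,\gamma_7$ gives $f,b_1,b_2\in\mathcal B$. Thus $\mathcal A_0=M_n\otimes\mathcal B$ contains $\mathcal C\otimes A$.

For $b,b'\in\mathcal B$ and $p\neq q$, we have
$$e_{p,p}\otimes[b,b']=[e_{p,q}\otimes b,\ e_{q,p}\otimes b']-[e_{p,q}\otimes b'b,\ e_{q,p}\otimes1]\in\mathfrak L .$$
The commutators span a dense subspace of $\mathcal B$. Indeed, for every $N$ the algebra $A$ contains isometries $v_1,\dots,v_N$ with orthogonal ranges. Each $b-v_jbv_j^*=[v_j^*,v_jb]$ is a commutator, and $\frac1N\sum_jv_jbv_j^*$ has norm $\|b\|/N$. Hence $\mathcal A_0\subset\mathfrak L$.

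*Step 3: $\mathfrak L=\mathcal A_0$.* Let $x\in\mathfrak L$. Its off-diagonal entries lie in $\mathcal B$. So do the differences of its diagonal entries, as one sees from $[x,e_{p,q}]$. Thus $x\in\mathcal A_0+1\otimes d$ for some $d$ with $1\otimes d\in\mathfrak L$. Bracketing with $e_{p,q}\otimes b$ gives $[d,\mathcal B]\subset\mathcal B$. Therefore $[x,\mathcal A_0]\subset\mathcal A_0$.

Let $(q_a)$ be an $r$-coloring in $\mathcal C$. For $a\ne a'$ we have $q_axq_{a'}=q_a[x,q_{a'}]\in\mathcal A_0$, so
$$x-\sum_aq_axq_a\in\mathcal A_0 .$$
As $r\to\infty$, the sum converges to an element of $\mathcal C\otimes A$. To see this, note that $\mathcal D$ is the closed span of the elements $qw$, where $q\in\mathcal C$ and $w$ is a product of maps $w_\alpha^{\pm1}$. For large $r$, the operator $\sum_aq_awq_a$ is the indicator function of the fixed points of $w$, which equals $\sum_aq_a\cdot(q_a\circ w)\in\mathcal C$. Since $\mathcal C\otimes A\subset\mathcal A_0$, we conclude that $x\in\mathcal A_0$.

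*Step 4: $\mathfrak L=\mathcal A$.* Let $g$ generate $H_i$, with $i\ge1$. The spectrum of $\pi(g)$ is finite and multiplicatively independent. By Kronecker's theorem its spectral projections lie in $\mathfrak L$, and so does $\pi(g)$. By Step 3, $\mathfrak L$ is a C\*-algebra. It is invariant under conjugation by $\pi(G)$, and $H_1,\dots,H_k$ normally generate $G$. Hence $\pi(G)\subset\mathfrak L$.

*Step 5: $\mathcal A=\mathcal D\otimes A$.* We know that $\mathcal C\otimes A\subset\mathcal A$. Take a $4$-coloring in $\mathcal C$. Since $\pi(s)$ has propagation at most $2$, each of its terms satisfies
$$w_\alpha\beta_\alpha=\sum_aq_a\,\pi(s)\,(q_a\circ w_\alpha)\in\mathcal A .$$
If $\beta_\alpha\ne0$, then $\beta_\alpha\beta_\alpha^*$ is a positive constant on the domain of $w_\alpha$. This follows from (7) in type $0$, and $\beta_\alpha$ is a scalar constant in the other cases. So $w_\alpha\otimes1\in\mathcal A$. □

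**Proof of Theorem 1.1.** By Section 2, we may assume that $G$ is as above. Let $I$ be a maximal ideal of $\mathcal D$. The quotient $\mathcal D/I$ is simple, separable, unital and nuclear. By Proposition 6.2 and Theorem 2.1, there is a surjection
$$\mathcal A=\mathcal D\otimes A\longrightarrow(\mathcal D/I)\otimes A\cong(\mathcal D/I)\otimes\mathcal O_2\otimes A\cong A .$$
Let $\rho$ be its composition with $\pi$. Exponentials lift along a surjection, so the closure of $\rho(G)$ contains the identity component of $\mathcal U(A)$. By Proposition 2.2, this component is the whole group. □

**Remark.** For $G$ as in this section, the kernel of $\rho$ can be made to avoid any given finite subset of $G\setminus\{1\}$. Include this subset in $S$, choose $e\in T_0$ of length $5c$, and let $q$ be the indicator function of $e\Omega_0$. For $y\in e\Omega_0$ we have $Y(y)=H_0$ and $\ell(y)=5c$, so $sy$ has no active coset. Thus $\sum_aq_a\pi(s)qq_a=0$ for $s\in S\setminus\{1\}$ and any $1$-coloring in $\mathcal C$. If $\rho(s)=1$, the image of $q$ in $A$ would vanish. This is impossible, since $q$ is a matrix unit of the unital subalgebra $M_n$.

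## 7. Irreducible representations

Let $G$, $A$ and $\rho$ be as in Theorem 1.1. Since $A$ is spanned by its unitaries, $\rho$ induces a surjection $C^*(G)\to A$. Also, $B\otimes\mathcal O_2$ has the same primitive ideal space as $B$. This gives:

**Corollary 7.1.** *Composition with $\rho$ is a homeomorphism from the spectrum $\hat A$ onto a closed subset of $\hat G$. The primitive ideal space of every separable unital C\*-algebra is homeomorphic to a closed subset of the primitive ideal space of $C^*(G)$.* □

The next corollary shows that these families are disjoint from those of [Pa].

**Corollary 7.2.** *Let $\eta$ be an irreducible representation of $A$.*

*(i) Under $\eta\circ\rho$, every unit vector has a dense orbit in the unit sphere.*

*(ii) The representation $\eta\circ\rho$ is not induced from any proper subgroup.*

*(iii) Its restriction to every finite index subgroup is irreducible.*

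**Proof.** By Kadison's transitivity theorem, $\mathcal U(A)$ is transitive on the unit sphere, which proves (i). A representation induced from a proper subgroup permutes at least two orthogonal summands, and a unit vector in one of them does not have a dense orbit. This proves (ii). Finally, the connected group $\mathcal U(A)$ has no proper closed subgroup of finite index, so finite index subgroups of $G$ also have dense image. □

We end with a consequence of the extension theorem alone. For a surface without boundary, the commensurator of a pseudo-Anosov cyclic subgroup is hyperbolically embedded [DGO, Theorem 2.19]. Theorem 4.1 and Lemma 4.2 therefore give:

**Corollary 7.3.** *Suppose that $M$ has no boundary, and let $\varphi\in\mathcal M(M,P)$ be a pseudo-Anosov class such that $\langle\varphi\rangle$ is its own commensurator. There is $\varepsilon>0$ such that every closed $\varepsilon$-dense subset of the unit circle is the spectrum of $\varphi$ in some unitary representation of $\mathcal M(M,P)$.* □
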